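\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def \Z {\mathbb{Z}}
\def \ra {\xrightarrow}
\def \d {\partial}
\def \e {\varepsilon}
\def \l {\lambda}
\def \Y {\hat{Y}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{A Classification of Welded Virtual Links Via Pre-Crossed Modules and Andrews--Curtis Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We associate to each welded virtual link a free pre-crossed module with peripheral structure or, equivalently, an Andrews--Curtis class of relative group presentations. We determine which classes occur. We prove that the class determines the link, up to tying one explicit local knot in some of its components. This ambiguity disappears for classical links and for all links whose group has second homology of odd order. In particular, a welded virtual knot is trivial if and only if its presentation is Andrews--Curtis trivial.
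\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} {\it 57K12 (primary), 57K45, 20F05, 57Q10 (secondary).}

\section{Introduction}

Welded virtual links \cite{FRR,K} are virtual links in which two consecutive overcrossings of a strand may be exchanged. Each of them has a knot group, with a meridian and a longitude for every component. For classical links these data are a complete invariant, by Waldhausen's theorem \cite{Wa}, whose proof is three-dimensional. For welded virtual links, Kauffman and Faria Martins \cite{KFM} used crossed modules to separate links with the same knot group. This raises the question of how much must be added to the knot group in order to determine the link.

This article gives an answer. A diagram of a link $K$ yields a presentation $P(K)$ of the knot group relative to the free product of the peripheral groups, which we call the ``peripheral presentation''. It is well defined up to Andrews--Curtis moves \cite{AC}. We prove the following, for links and for string links; see Theorem \ref{main}.
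\begin{enumerate}
\item A presentation comes from a link if and only if killing the meridians makes it stably Andrews--Curtis trivial, and its longitudes are correctly framed.
\item $P(K)$ and $P(K')$ are Andrews--Curtis equivalent if and only if $K'$ is obtained from $K$ by tying an explicit long knot $J$ in some of the components. Tying $J$ twice in a component has no effect.
\item If $K$ is a classical link, or if its components are closed and the second homology of its group has odd order, then tying $J$ has no effect at all. In these cases $P(K)$ determines $K$ among all welded virtual links.
\end{enumerate}
For closed links, the Andrews--Curtis class is the same thing as the stable isomorphism class of a free \emph{pre-crossed} module (Theorem \ref{precrossed}). Thus the classifying object is the crossed module of the presentation, taken before the Peiffer relation is imposed.

Let us explain where the difficulty lies. Audoux, Meilhan and Yasuhara \cite{AMY} described welded graphs as Wirtinger presentations, up to a list of moves which keep the Wirtinger form. An Andrews--Curtis equivalence is under no such constraint. It may pass through presentations in which no generator is a meridian and no relator is a conjugation relation. We show that any such equivalence can nevertheless be replaced by Reidemeister moves and copies of $J$. The existence statement 1 is a peripheral version of a theorem of Howie \cite{H1,H2}, which brings a 2-complex to Wirtinger form when adding one 2-cell makes it 3-deform to a point. The main result is the uniqueness statement 2, for which we know no precedent.

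The proof has three steps. We first control a move on diagrams which is a variant of the $\Upsilon$ move of \cite{AMY}; this is where $J$ appears. We then attach a diagram to every presentation which becomes standard when the meridians are killed. Finally, we factor any Andrews--Curtis equivalence between two such presentations into steps which do not change the link. The factorisation uses a section defined by the relators themselves, and a non-abelian form of Whitehead's lemma from algebraic $K$-theory \cite{Mi}.

The classification does not provide an algorithm, and we do not settle any case of the Andrews--Curtis conjecture. What follows from it is that detection of the trivial welded virtual knot by its group is \emph{equivalent} to a relative Andrews--Curtis problem (Corollary \ref{unknot}).

\section{A Classifying Invariant of Welded Virtual Links}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. A \emph{consequence} of some elements of a group is an element of their normal closure $\nc{\cdot}$. Relators are often written as equations.

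\subsection{Welded virtual links}

We encode Gauss diagrams by words, as in \cite{AMY}. A \emph{diagram} is a finite oriented graph with components numbered $1,\dots,\mu$. Each component is a coherently oriented path (a \emph{long} component) or cycle (a \emph{closed} component). Each edge is labelled by an element of the free group on the vertices. The edge $p\ra{w}q$ has the \emph{relator} $(p^w)^{-1}q$. A vertex is \emph{idle} if it occurs in no label.

A letter $a^{\pm1}$ in a label stands for an undercrossing of sign $\pm$, whose overcrossing lies at the vertex $a$. The order of the overcrossings at a vertex is immaterial in the welded theory. So a diagram defines a welded virtual link, possibly with long components, and the edge relators present its knot group. Equivalence of diagrams, denoted by $\sim$, is generated by the following moves.
\begin{itemize}
\item[(W1)] Contract an edge labelled $1$ with distinct ends, identifying these ends in all labels.
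\item[(W2)] Replace two edges $p\ra{u}q\ra{v}p'$ by $p\ra{uv}p'$, if $q$ is idle.
\item[(W3)] Multiply the label of $p\to q$ by $p^{\pm1}$ on the left, or by $q^{\pm1}$ on the right.
\item[(W4)] Multiply the label of an edge by a consequence of the relators of the \emph{other} edges.
\end{itemize}
Indeed, W1 and W2 do not change the Gauss diagram, W3 is the Reidemeister-I move, and the Reidemeister-II move is free cancellation in a label. A Reidemeister-III move changes a two-letter label by the relator of a one-letter edge. Conversely, W4 is realised by creating cancelling pairs of crossings and sliding overcrossings along the other edges; see \cite[Section 1]{AMY} and \cite{MY}.

\begin{Lemma}\label{conj}
Let $p$ be the common vertex of two consecutive edges, labelled $u$ and $v$, and let $A$ be a word not involving $p$. Replace $u,v$ by $uA,A^{-1}v$, and then substitute $ApA^{-1}$ for $p$ in all labels. The new diagram is equivalent to the old one.
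\end{Lemma}
\begin{proof}
Expand $p$ to $p\ra{A}p^\circ\ra{A^{-1}}p'$ with $p^\circ$ and $p'$ idle. By W4, replace $p$ by $Ap^\circ A^{-1}$ in the labels of all the other edges. Now $p$ and $p'$ are idle, and W2 removes them.
\end{proof}

\subsection{Peripheral presentations}

Let $H_i$ be the group on two generators $m_i,\l_i$ which is free if the $i$-th component is long, and free abelian if it is closed. Put $H=H_1*\dots*H_\mu$.

\begin{Definition}
A \emph{peripheral presentation} $P=(Y;R)$ consists of a finite set $Y$ and a tuple $R$ of $\#Y+\mu$ elements of $\Gamma=H*F(Y)$. Its group is $\Gamma/\nc{R}$. \emph{Andrews--Curtis equivalence} is generated by the following moves.
\begin{itemize}
\item[\rm(Q1)] Replace a relator by its inverse, by a conjugate, or by its product with another relator.
\item[\rm(Q2)] Add or delete a generator $y$ together with a relator $y^{-1}w$, where $y$ occurs neither in $w$ nor in the other relators.
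\item[\rm(Q3)] For a closed component $i$, substitute $ghg^{-1}$ for each $h\in H_i$ in all relators, where $g$ lies in the free product of $F(Y)$ and the $H_j$ with $j\ne i$. We denote the result by $P_g$.
\end{itemize}
\end{Definition}
By Q1 we can permute the relators, and multiply one of them by any consequence of the others. Adding a generator $t$ with the relator $t^{\pm1}$ is called \emph{stabilisation}.

Let $D$ be a diagram. Let $v_0,\dots,v_n$ be the successive vertices of its $i$-th component, and $w_1,\dots,w_n$ the labels. If the component is closed, then $v_n=v_0$ is a chosen base vertex. Identify $v_0$ with $m_i$, and put
$$\ell_i=m_i^{-k}w_1\cdots w_n,$$
where $k$ is the exponent sum in $w_1\cdots w_n$ of the vertices of this component. The presentation $P(D)$ has the remaining vertices as generators. Its relators are the $\l_i^{-1}\ell_i$ and the edge relators, omitting that of the last edge of each closed component. An omitted relator follows from the other relators of its component, because $m_i$ commutes with $\l_i$. Hence $P(D)$ presents the knot group.

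\begin{Proposition}\label{inv}
\begin{enumerate}
\item Suppose that the $i$-th component is closed, with $n\ge2$. Add to $P(D)$ a generator $g$ with $g=w_1$, and apply {\rm Q3} with this $g$. The result is related by {\rm Q1} and {\rm Q2} to the presentation obtained from the base vertex $v_1$.
\item The Andrews--Curtis class of $P(D)$ is an invariant of welded virtual links.
\end{enumerate}
\end{Proposition}
\begin{proof}
1. We drop the index $i$. Before applying Q3, add a generator $v_0$ with $v_0=m$, and use it in place of $m$ in all labels. After Q3, the relators are those of the other components, those of the edges $2,\dots,n-1$, and
$$v_0=gmg^{-1},\quad g=w_1,\quad v_1=v_0^{w_1},\quad g\l g^{-1}=gm^{-k}g^{-1}w_1\cdots w_n.$$
Using the first two, turn the last two into $v_1=m$ and $\l=m^{-k}w_2\cdots w_nw_1$. Modulo all relators but the first, we have
$$v_{n-1}^{w_n}=m^{w_2\cdots w_n}=m^{m^k\l g^{-1}}=gmg^{-1}.$$
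So the first can be replaced by the relator of the $n$-th edge. Now eliminate $g$ and $v_1$.

2. By part 1 we may choose base vertices to suit each move. For W1 and W2, choose them so that the vertex which disappears is not a base vertex, and eliminate that generator. For W3 and W4 on a closed component, make the modified edge the last one. Then W3 at most conjugates one relator, and otherwise changes $\l_i^{-1}\ell_i$ by a consequence of edge relators. The move W4 changes at most two relators, each by a consequence of the relators which are unchanged.
\end{proof}

\subsubsection{Statement of the classification}

Put $\Y=Y\cup\{\l_1,\dots,\l_\mu\}$. Setting all $m_i=1$ in $P$ gives a balanced presentation $\bar P$ on the generators $\Y$.

\begin{Definition}
A peripheral presentation $P$ is \emph{admissible} if:
\begin{enumerate}
\item after some stabilisations, {\rm Q1} moves bring $\bar P$ to the presentation whose relators are its generators;
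\item in the abelianised group of $P$, which is then free on $m_1,\dots,m_\mu$, the $m_i$-coordinate of $\l_i$ is zero for each $i$.
\end{enumerate}
\end{Definition}
Every $P(D)$ is admissible, and the moves preserve admissibility. For Q2, note that $\bar P$ presents the trivial group, so that $y^{-1}\bar w$ can be changed to $y^{-1}$. For Q3, note that it acts on $\bar P$ by an automorphism of $F(\Y)$, and that any two bases are related by Nielsen moves.

For $k\in\Z$, let $J_k$ be the long knot
$$x\ra{\ w\ }y\ra{\ w^{-1}}x',\qquad w=(x^{-1}x')^{y^k},$$
and put $J=J_1$. To \emph{tie} $J_k$ at a vertex $v$, cut $v$ in two and join the halves to $x$ and $x'$ by edges labelled $1$. The relators of $J_k$ imply $x=y=x'$, so by W4 it does not matter which half of $v$ is used in the labels. Lemma \ref{conj}, applied to $x$, $y$ and $x'$, moves $J_k$ across the next edge. In particular $J_k$ can be moved out of the way of any move. So the result, written $D\# J_k$, depends only on the link and on the chosen component.

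Let $X$ be the presentation complex of $D$, with one 2-cell for every edge, and let $\pi$ be the knot group. The group $H_2(X)$ has one free generator for each closed component, the sum of its 2-cells. We call a closed component \emph{odd} if some class in the image of $\pi_2(X)\to H_2(X)$ has an odd coordinate on it.

\begin{Theorem}\label{main}
\begin{enumerate}
\item A peripheral presentation is Andrews--Curtis equivalent to some $P(D)$ if and only if it is admissible.
\item $P(D)$ and $P(D')$ are Andrews--Curtis equivalent if and only if $D'$ is equivalent to a diagram obtained from $D$ by tying $J$ in some of the components.
\item Tying $J$ twice in a component, or once in an odd component, does not change the link.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{complete}
Let $K$ be a welded virtual link with closed components. Suppose that $K$ is classical, or that $H_2(\pi)$ has odd order. If $P(K')$ is Andrews--Curtis equivalent to $P(K)$, then $K'$ is equivalent to $K$.
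\end{Corollary}
\begin{proof}
All components are odd. In the second case this holds because the cokernel of $\pi_2(X)\to H_2(X)$ is $H_2(\pi)$, by Hopf's theorem. In the first case, the Wirtinger relators of a classical diagram satisfy an identity in which each occurs once.
\end{proof}

For a knot, $H_2(\pi)$ is cyclic; see \cite{Kim} for examples. It vanishes whenever $\pi$ is infinite cyclic, the group of a classical knot, or the group of a 2-knot.

\subsection{Fingers}

A \emph{finger} is a pair of consecutive edges $x\ra{w}y\ra{w^{-1}}x'$. The element $c=x^{-1}x'$ is a consequence of their relators, so W4 allows us to insert it in the label of any other edge. We need to insert it in $w$ as well. Write $D(w)$ for the diagram, in which only the label of the finger varies. Let $N_y$ be the normal closure of the vertices other than $y$.

\begin{Lemma}\label{legal}
We have $D(nw)\sim D(w)$ if $n=c^{\pm1}$, and also if $n\in[\nc{c},N_y]$.
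\end{Lemma}
\begin{proof}
Consider $D(x^\e w)$, where $\e=\pm1$. By W3 the first label becomes $w$. Subdivide the second edge as $y\ra{w^{-1}}q\ra{x^{-\e}}x'$. The first two edges imply $x=q$, so W4 turns the last label into $q^{-\e}$, and W3 and W1 remove this edge. Thus $D(x^\e w)\sim D(w)$ for all $w$. Symmetrically $D(x'^\e w)\sim D(w)$. This proves the first claim.

For the second, it suffices to take $n=[c^a,p]^b$, with $p\ne y$ a vertex and $a,b$ any words. Expand $p$ to an edge $p^-\ra{1}p^+$ outside the finger. By W4, change its label to $c^a$. Use the relator of this edge, conjugated by $b$, to multiply $w$ on the left, on both edges of the finger. These edges still form a finger, so the label $c^a$ can be changed back to $1$. Contracting the new edge gives $D(nw)$.
\end{proof}

\begin{Proposition}\label{finger}
The long knot $J\#J$ is trivial. If $y$ has exponent sum $e$ in the word $g$, then $D((c^g)^{\pm1}w)$ is equivalent to $D(w)$ with $J$ tied $|e|$ times in the component of the finger.
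\end{Proposition}
\begin{proof}
We first show that, for $\e=\pm1$ and any word $b$,
\begin{equation}\label{transfer}
D(w)\sim D\big(([c,y]^b)^\e w\big)\# J_{-\e}.
\end{equation}
Expand $y$ to an inner finger $y\ra{c}q\ra{c^{-1}}y'$, with $q$ and $y'$ idle. By W4, change the label $w$ of the two outer edges to
$$w'=\big(((y^c)^{-1}q)^b\big)^\e w.$$
Modulo the relators of the outer edges, $c$ equals $d^{w'^{-1}}$, where $d=y^{-1}y'$. So by W4 we can make $d^{w'^{-1}}$ the label of the inner finger. The exponent sum of $q$ in $w'$ is $\e$. Hence Lemma \ref{legal} changes this label to $d^{q^{-\e}}$, and the inner finger becomes $J_{-\e}$. Its relators imply $q=y$, so we can replace $q$ by $y$ in $w'$. This gives (\ref{transfer}).

Exchanging the two labels in (\ref{transfer}), we see that multiplying $w$ by $([c,y]^b)^\e$ amounts to tying $J_\e$, and that $J_1\#J_{-1}$ is trivial. Now $c^g=c[c,g]$, and $[c,g]$ is a product of conjugates of the elements $[c,p]^\e$, one for each letter $p^\e$ of $g$. By Lemma \ref{legal}, multiplying $w$ by $c^g$ amounts to tying $|e|$ copies of $J_{{\rm sign}(e)}$.

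It remains to prove that $J_1\sim J_{-1}$. Consider the long knot
$$x\ra{W}p\ra{W^{-1}}q\ra{W}y,\qquad W=[c,d],\quad c=x^{-1}q,\quad d=p^{-1}y.$$
The first two edges form a finger with label $c^{-1}c^d$, and $p$ has exponent sum $-1$ in $d$. The third label can be changed to $1$ by W4. So this knot is $J_{-1}$. The last two edges form a finger with label $[d,c]=d^{-1}d^c$, and $q$ has exponent sum $1$ in $c$. So the same knot is $J_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
The first claim has just been proved. In an odd component, insert an edge $x\ra{1}x'$, with relator $c$. A spherical class with an odd coordinate on this component gives an identity among the relators. It shows that some product $n=\prod_j(c^{g_j})^{\e_j}$, with $\sum_j\e_j$ odd, is a consequence of the other relators. Subdivide the edge into a finger with label $1$ and a new vertex $y$. Then $D(1)\sim D(n^y)$ by W4, whereas $D(n^y)\sim D(1)\#J$ by Proposition \ref{finger}.
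\end{proof}

From now on we write $D\approx D'$ if $D'$ is equivalent to $D$ with $J$ tied in some of its components. This is an equivalence relation. Up to $\approx$, the label of a finger can be multiplied by any consequence of $c$. We call this a \emph{finger move}.

\subsection{Stars}

A \emph{star} consists of a finite set $Z$ of variables, each with a colour $i(z)\in\{1,\dots,\mu\}$, and of words $W_z$ (for $z\in Z$) and $\ell_1,\dots,\ell_\mu$ in the free group on $Z$ and the $m_i$. Order the variables of colour $i$ as $z_1,\dots,z_n$. The $i$-th component of the diagram of the star is
$$b_0\ra{W_{z_1}}z_1\ra{W_{z_1}^{-1}}b_1\longrightarrow\cdots\longrightarrow b_{n-1}\ra{W_{z_n}}z_n\ra{W_{z_n}^{-1}}b_n\ra{\ \ell_i\ }b_*.$$
Here $m_i$ is read as $b_0$. The vertex $b_*$ is $b_0$ if the component is closed, and is a new vertex otherwise. Put $r_z=(m_{i(z)}^{W_z})^{-1}z$.

\begin{Lemma}\label{stars}
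Up to $\approx$, the diagram of a star does not depend on the order of the variables, and is unchanged by the following operations, in which $i=i(z)$.
\begin{itemize}
\item[\rm(S1)] Add or delete a variable which occurs in no word.
\item[\rm(S2)] Multiply $W_z$ by a consequence of the $r_{z'}$ with $z'\ne z$, or multiply some $\ell_j$ by a consequence of the $r_{z'}$.
\item[\rm(S3)] Identify two variables with the same colour and the same word.
\item[\rm(S4)] Replace $W_z$ by $m_i^{\pm1}W_z$ or by $W_zz^{\pm1}$.
\item[\rm(S5)] If $W_z=WA$, where $A$ does not involve $z$, replace $W_z$ by $W$ and then substitute $z^A$ for $z$ in all words.
\item[\rm(S6)] If the $i$-th component is closed, replace $W_z$ by $\ell_iW_z$.
\end{itemize}
\end{Lemma}
\begin{proof}
Any occurrence of $b_k$ in a word can be exchanged for $b_{k-1}$, by a finger move in the $k$-th finger and by W4 elsewhere. So each occurrence of $m_i$ may be read as any of $b_0,\dots,b_n$. With this remark, S1 follows from W2 and W1, S2 follows from W4, and S4 follows from W3 and the proof of Lemma \ref{legal}. Operation S5 is Lemma \ref{conj}.

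Let $z,z'$ be consecutive variables with words $W,W'$. By S1, add after $z'$ a variable $z^*$ with the word $W$. Deleting two idle vertices, we obtain
$$\cdots\ra{W}z\ra{W^{-1}W'}z'\ra{W'^{-1}W}z^*\ra{W^{-1}}\cdots.$$
The middle edges form a finger from $z$ to $z^*$, so we can substitute $z^*$ for $z$ in all labels. Restoring the two vertices and deleting $z$ by S1, we have exchanged the order of the two variables.

For S3, make the variables consecutive. Deleting the idle vertex between them leaves an edge labelled $1$, which we contract. For S6, put $z$ first and read $m_i$ as $b_1$. Then $b_0$ is idle, and W2 replaces
$$b_n\ra{\ell_i}b_0\ra{W_z}z\ra{W_z^{-1}}b_1\qquad\text{by}\qquad b_n\ra{\ell_iW_z}z\ra{(\ell_iW_z)^{-1}}b_{n+1}\ra{\ell_i}b_1.$$
This is the diagram of the new star, starting at $b_1$.
\end{proof}

\subsection{Guarded systems}

Let $F$ be the free group on $\Y$ and the $m_i$. Let $N$ be the normal closure of the $m_i$, and write $g\mapsto\bar g$ for the projection $F\to F/N=F(\Y)$. A \emph{system} is a tuple of elements $R_y=y^{-1}u_y$ of $F$, indexed by $y\in\Y$. It is \emph{standard} if every $u_y$ lies in $N$. It is \emph{guarded}, for a given total order on $\Y$, if each $\bar u_y$ involves only variables earlier than $y$. The word comes from the theory of recursive equations.

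\subsubsection{The star of a guarded system}

A \emph{spelling} of a guarded system expresses each $u_y$ as a word $U_y$ in the $m_i$, the variables earlier than $y$, and some new symbols $z$. Each symbol occurs just once in the whole spelling, and stands for a conjugate $m_{i(z)}^{g_z}$, with $g_z\in F$. Let $Z$ be the set of these symbols. Define a homomorphism $\theta$ from $F$ to the free group on $Z$ and the $m_i$ recursively: $\theta(m_i)=m_i$, and $\theta(y)$ is $U_y$ with each earlier variable $k$ replaced by $\theta(k)$. The star of the spelling is given by
$$W_z=\theta(g_z),\qquad \ell_i=\theta(\l_i).$$

\begin{Lemma}\label{spelling}
Up to $\approx$, this star does not depend on the spelling.
\end{Lemma}
\begin{proof}
Consider three changes of $U_y$.

(i) Cancel a subword $zz'^{-1}$ or $z^{-1}z'$, where $z$ and $z'$ have the same colour and $g_z=g_{z'}$. Identify $z$ with $z'$ by S3. This variable then cancels in $\theta(y)$, and S1 deletes it.

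(ii) Replace a symbol $z$ with $g_z=1$ by $m_{i(z)}$, or conversely. This is S2 followed by S1.

(iii) Replace the symbol $z$ for $m_i^{ga}$ by $a^{-1}z^\circ a$, where $z^\circ$ stands for $m_i^g$. Here $a^{\pm1}$ is either an earlier variable or a conjugate $m_j^h$, which is spelled by new symbols. In the first case $W_z=\theta(g)\theta(a)$ and $\theta(a)$ does not involve $z$, so the change is S5. In the second case, add by S1 a variable $z'$ of colour $j$ with the word $\theta(h)$. By S2, change $W_z$ to $\theta(g)z'^{\pm1}$, and apply S5. We obtain the new star, with its two symbols for $m_j^h$ identified as in S3.

By (ii) we may assume that all letters $m_i$ are spelled by symbols. If $g_2\in F(\Y)$, then $g_1m_j^{\pm1}g_2=g_1g_2(m_j^{g_2})^{\pm1}$. So by (iii) we can make each $g_z$ in $U_y$ a reduced word in $\Y$, whose last letter is not a variable earlier than $y$ or the inverse of one. The conjugates $m_i^g$ of this kind, together with the earlier variables, freely generate a subgroup of $F$, by Schreier's theorem. Hence (i) and free cancellation lead to a unique spelling.
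\end{proof}

A standard system can be spelled without any variables of $\Y$. So its star does not depend on the order either.

\begin{Lemma}\label{moves}
Up to $\approx$, the star of a guarded system is unchanged by the following operations.
\begin{itemize}
\item[\rm(a)] Add a last variable $t$ with the relator $t^{-1}w$, where $w\in F$.
\item[\rm(b)] Multiply $R_y$ on the right by $(R_k^{\pm1})^g$, where $k$ and all variables of $\bar g$ are earlier than $y$.
\item[\rm(c)] Multiply $R_y$ on the right by an element of $[\nc{R_k},N]$, where $k\ne y$.
\item[\rm(d)] Multiply $R_y$ on the right by a conjugate of $[m_i,\l_i]^{\pm1}$, where the $i$-th component is closed.
\item[\rm(e)] Add a last variable $t$ with the relator $m_it^{-1}m_i^{-1}$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) The new symbols occur in no word of the star, so S1 applies.

(b) Spell the new factor as $G^{-1}(k^{-1}U_k)^{\pm1}G$, using a fresh copy of $U_k$ and two copies of a spelling $G$ of $g$. Identify corresponding symbols by S3. The factor then contributes $1$ to $\theta(y)$, and S1 deletes the symbols of $G$.

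(c) It suffices to multiply by $[m_i,h]^b=(m_i^b)^{-1}m_i^{hb}$, where $h\in\nc{R_k}$. Spell this as $z_1^{-1}z_2$, so that $W_{z_1}=\theta(b)$ and $W_{z_2}=\theta(h)\theta(b)$. The word $\theta(u_k)$ is obtained from $\theta(k)$ by replacing each symbol $z$ of $U_k$ by $m_{i(z)}^{W_z}$. Therefore $\theta(R_k)$, and with it $\theta(h)$, is a consequence of the $r_z$ with $z$ in $U_k$. Since $k\neq y$, none of these symbols is $z_2$. So S2 changes $W_{z_2}$ to $\theta(b)$. Now identify $z_1$ with $z_2$ by S3, and delete the resulting variable by S1.

(d) Proceed as in (c), with $h=\l_i$. This time $W_{z_2}=\ell_i\theta(b)$, and we use S6 in place of S2.

(e) Here $u_t=m_i^{t^{-1}}m_i^{-1}$, which we spell as $zm_i^{-1}$. Then $W_z=m_iz^{-1}$, and $z$ occurs in no other word. Apply S4 and S1.
\end{proof}

Treating the variables in increasing order, we can use (b) to replace each letter $k$ of $U_y$ by $u_k$. Thus Q1 moves turn any guarded system into a standard one with the same star, up to $\approx$.

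\subsubsection{Invariance under arbitrary Andrews--Curtis moves}

The next proposition is the central step. The tuples through which the moves pass are not assumed to be guarded.

\begin{Proposition}\label{key}
If two standard systems are related by {\rm Q1} moves in $F$, then their stars agree up to $\approx$.
\end{Proposition}
\begin{proof}
A sequence $\gamma$ of Q1 moves, with specified conjugators in $F$, acts bijectively on tuples in any group containing $F$. It preserves congruences modulo any normal subgroup. Each entry of $\gamma R$ is a product of $F$-conjugates of the entries of $R$ and their inverses. Let $C_{j,g}$ be the move which conjugates the $j$-th entry by $g$.

\emph{Step 1: a factorisation.} Let $R$ and $R'=\delta R$ be standard. Define an endomorphism $\rho$ of $F$ by
$$\rho(m_i)=1,\qquad \rho(y)=R_y^{-1}.$$
Since $R$ is standard, $\rho(g)\equiv g$ modulo $N$ for all $g$. Since $\rho$ kills $N$, we have
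$$\rho(R_y)=\rho(y)^{-1}=R_y,\qquad \rho(R'_y)=\rho(y)^{-1}=R_y.$$
Let $\delta^\rho$ be the sequence $\delta$ with every conjugator $g$ replaced by $\rho(g)$. Then
$$\delta^\rho R=\delta^\rho(\rho R)=\rho(\delta R)=\rho(R')=R.$$
Therefore $R'=\delta(\delta^\rho)^{-1}R$. The moves $C_{j,g}$ and $C_{j,\rho(g)}$ differ by a move $C_{j,n}$ with $n\in N$, which is a product of conjugates of the $C_{j,m_i}^{\pm1}$. Hence $\delta(\delta^\rho)^{-1}$ is a product of transformations
$$\kappa=\gamma^{-1}C_{j,m_i}\gamma$$
and their inverses, for various $\gamma$, $j$ and $i$. Each $\kappa$ is the identity modulo $N$, so it preserves the set of standard systems. It is thus enough to compare the stars of $R$ and $\kappa R$.

\emph{Step 2: an auxiliary variable.} Write $m=m_i$, and let $s$ be the $j$-th entry of $\gamma R$. Adjoin a last variable $t$. For $\sigma$ in the enlarged free group, let $R(\sigma)$ be the tuple obtained from $\gamma R$ by replacing $s$ with $\sigma$ and then applying $\gamma^{-1}$. Thus $R(s)=R$ and $R(s^m)=\kappa R$. Put
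$$q=t^{-1}s,\qquad s'=s\,[q,m]=[t^{-1},m]\,s^m.$$
Consider the following guarded systems, in which the relator of $t$ is written first:
\begin{multline*}
\big(t^{-1};R(s)\big)\longrightarrow\big(q;R(s)\big)\longrightarrow\big(q;R(s')\big)\\
\longrightarrow\big(mt^{-1}m^{-1};R(s')\big)\longrightarrow\big(mt^{-1}m^{-1};R(s^m)\big).
\end{multline*}
Each arrow is a sequence of operations of Lemma \ref{moves}.
\begin{itemize}
\item The first is of type (b), because $s$ is a product of $F$-conjugates of the entries of $R(s)$ and their inverses.
\item The second is of type (c), because $s'\equiv s$, and hence $R(s')\equiv R(s)$, modulo $[\nc{q},N]$.
\item The third is of type (b). Indeed, $s'$ is a product of $F$-conjugates of the entries of $R(s')$ and their inverses, and $q\,(ms'm^{-1})^{-1}=mt^{-1}m^{-1}$.
\item The fourth is of type (c), because $s'\equiv s^m$ modulo $[\nc{t},N]$.
\end{itemize}
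Up to $\approx$, the first system has the star of $R$, by (a), and the last has the star of $\kappa R$, by (e).
\end{proof}

\subsection{Proof of the classification}

Let $P$ be admissible. Lift its relators to $F$. Stabilise, and lift the moves which trivialise $\bar P$, so as to obtain a standard system. Let $K(P)$ be the $\approx$-class of the diagram of its star.

By Proposition \ref{key} and Lemma \ref{moves}(a), the class $K(P)$ does not depend on the stabilisations or on the moves. Two lifts of $P$ agree modulo the commutators $[m_i,\l_i]$ of the closed components, and so do their images under the same moves. By Lemma \ref{moves}(d), the lift is also immaterial. It follows that $K(P)$ is invariant under Q1, and that it can be computed from any guarded system related to a stabilisation of $P$ by Q1. By Lemma \ref{moves}(a) it is invariant under Q2.

\medskip\noindent\emph{The class $K(P(D))$ is that of $D$, for any choice of base vertices.} By Q1, replace the edge relators of $P(D)$ by $v_j=m_i^{w_1\cdots w_j}$. Together with the relators $\l_i=\ell_i$, these form a guarded system, with the $\l_i$ last. Its star has the variables $v_j$, with the words $w_1\cdots w_j$, and the words $\ell_i$. Delete the idle vertices $b_1,b_2,\dots$ from its diagram. We recover $D$, except that the last edge of each component carries an extra prefix $(m_i^{-k})^{W}$; on a long component this is an additional edge with no other letters. Here $W$ is the word of the initial vertex $v$ of that edge. By W4 the prefix becomes $v^{-k}$, and W3 and W1 remove it.

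\medskip\noindent\emph{If $D$ is the diagram of the star above, then $P$ is related to $P(D)$ by {\rm Q1} and {\rm Q2}.} Spell the standard system without variables of $\Y$. Add each symbol $z$ as a generator, with the relator $z=m_{i(z)}^{g_z}$. By Q1, change the old relators to $y=\theta(y)$, and then the new ones to $r_z$. Deleting the variables of $\Y$ other than the $\l_i$, we are left with the generators $Z$ and the relators $r_z$ and $\l_i^{-1}\ell_i$. The same presentation is obtained from $P(D)$ by eliminating the vertices $b_k$ and the end vertices of the long components. No power of $m_i$ has to be added to $\ell_i$, by the second condition of admissibility. This proves part 1 of Theorem \ref{main}.

\medskip\noindent\emph{The class $K(P)$ is invariant under {\rm Q3}.} Let $g_0$ be the conjugating element, and let $P^+$ be $P$ with a new generator $g$ and the relator $g=g_0$. Then $P_{g_0}$ and $P^+_g$ are related by Q1 and Q2. Apply to $P^+$ the moves which lead from $P$ to $P(D)$, removing each generator from the relator of $g$ before it is deleted. We obtain $P(D)$ with a relator $g=w$, where $w$ may be taken to be a word in the vertices.

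Insert a finger $v_0\ra{w}v_1\ra{w^{-1}}v_2$, with $v_1,v_2$ idle, at the start of the $i$-th component. This changes $D$ by an equivalence, and $P(D)$ by Q1 and Q2. By Proposition \ref{inv}, $P^+_g$ is related by Q1 and Q2 to the presentation of the new diagram with base vertex $v_1$. Hence $K(P_{g_0})$ is the class of $D$, which is $K(P)$.

\medskip
We conclude that if $P(D)$ and $P(D')$ are Andrews--Curtis equivalent, then $D\approx D'$. Conversely, Q1 turns the two relators of $J$ into $x'=x$ and $y=x$, and the labels of $J$ cancel in the longitude. So tying $J$ does not change the class of $P(D)$. This proves part 2, and completes the proof of Theorem \ref{main}.\ \rule{0.5em}{0.5em}

\subsection{The fundamental pre-crossed module}

In this subsection all components are closed. A \emph{pre-crossed module} is a homomorphism $\d\colon M\to\Gamma$, with an action of $\Gamma$ on $M$ by automorphisms, such that $\d(e^g)=\d(e)^g$. It is a crossed module if the Peiffer relation $f^{\d e}=e^{-1}fe$ also holds.

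Given $P=(Y;R)$, take one letter $e_j$ for each relator. Let $M$ be the normal closure of the $e_j$ in $\Gamma*F(e)$, and put $\d e_j=R_j$. We denote this free pre-crossed module by $\Pi(P)$. An isomorphism $\Pi(P)\to\Pi(P')$ is \emph{peripheral} if on each $H_i$ it is conjugation by some element. We call $\Pi(P)$ and $\Pi(P')$ \emph{stably isomorphic} if there is a peripheral isomorphism after stabilising $P$ and $P'$.

\begin{Theorem}\label{precrossed}
$P$ and $P'$ are Andrews--Curtis equivalent if and only if $\Pi(P)$ and $\Pi(P')$ are stably isomorphic. Hence the stable isomorphism class of $\Pi(P(K))$ determines $K$ up to tying $J$, and determines it exactly in the cases of Corollary \ref{complete}.
\end{Theorem}
\begin{proof}
The moves Q1 and Q3 induce peripheral isomorphisms, and Q2 is a stabilisation followed by one.

For the converse we use the theorem of Fouxe-Rabinovitch \cite{FR,G}. Let $A_1,\dots,A_k$ be freely indecomposable groups, none of them infinite cyclic. Then the automorphism group of $A_1*\dots*A_k*F(Y)$ is generated by:
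\begin{itemize}
\item automorphisms and permutations of the $A_i$;
\item conjugations of one $A_i$ by an element of another factor;
\item the \emph{Nielsen substitutions} $y\mapsto y^{-1}$ and $y\mapsto yg$, where $y\in Y$ and $g$ does not involve $y$.
\end{itemize}
The first type normalises the subgroup generated by the other two. So an automorphism of $\Gamma$ which is a conjugation on each abelian group $H_i$ is a product of moves Q3 and Nielsen substitutions. A Nielsen substitution is a composite of Q1 and Q2: add the new generator and eliminate the old one. Therefore we may assume that our isomorphism is the identity on $\Gamma$.

It then extends to an automorphism of $\Gamma*F(e)$ which fixes $\Gamma$ pointwise. This sends $e=(e_j)$ to a tuple $f$ in $M$ with $\d'f=R$, where $\d'e=R'$. Extend it further to $A*F(e)$, where $A=\Gamma\times\Z$, and apply the same theorem with $k=1$. A conjugation of $A$ differs from a product of Nielsen substitutions by an inner automorphism. It follows that an automorphism fixing $A$ pointwise is a product of Nielsen substitutions. Retracting $A$ onto $\Gamma$, we see that $f$ is obtained from $e$ by steps
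$$f_j\mapsto f_j^{-1},\qquad f_j\mapsto f_jf_k\ \ (k\ne j),\qquad f_j\mapsto f_jg\ \ (g\in\Gamma).$$
At each stage write $f_j=f_j^\circ g_j$, with $f_j^\circ\in M$ and $g_j\in\Gamma$. The three steps replace $f_j^\circ$ by $((f_j^\circ)^{-1})^{g_j}$, by $f_j^\circ(f_k^\circ)^{g_j^{-1}}$ and by $f_j^\circ$, respectively. At the start and at the end we have $f^\circ=f$. Applying $\d'$, we obtain Q1 moves from $R'$ to $R$.
\end{proof}

\section{Examples}

\subsection{The trivial knot}

The trivial closed knot has the presentation $(\emptyset;\l)$ over $H=\Z^2$. Theorem \ref{main} and Corollary \ref{complete} give at once:

\begin{Corollary}\label{unknot}
A welded virtual knot is trivial if and only if its peripheral presentation is Andrews--Curtis equivalent to $(\emptyset;\l)$. Moreover, the following statements are equivalent.
\begin{enumerate}
\item Every welded virtual knot with group $\Z$ is trivial.
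\item Every admissible presentation of $\Z$ over $\Z^2$ is Andrews--Curtis equivalent to $(\emptyset;\l)$.
\end{enumerate}
\end{Corollary}

There is also a criterion in terms of ordinary presentations. For a closed knot diagram $D$, let $W(D)$ be its Wirtinger presentation with the last relator omitted. By an \emph{ordinary equivalence} we mean a sequence of moves Q1 and Q2 on presentations over the trivial group.

\begin{Proposition}\label{ordinary}
Suppose that an ordinary equivalence from $W(D)$ to $W(D')$ induces an isomorphism taking $(v_0,\ell)$ to $(v_0',\ell')$. Then $D\approx D'$, and $D\sim D'$ if $D$ is odd. In particular, if $W(D)$ is ordinarily equivalent to $\langle x\mid\ \rangle$, then $D$ is trivial.
\end{Proposition}
\begin{proof}
$P(D)$ is equivalent to $W(D)$ with the two further relators $m=v_0$ and $\l=\ell$. Apply the given moves, removing each generator from these two relators before it is deleted. By hypothesis, Q1 then changes them to $m=v_0'$ and $\l=\ell'$. Now use Theorem \ref{main}. In the last statement the isomorphism takes $(v_0,\ell)$ to $(x^{\pm1},1)$, and we may invert $x$.
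\end{proof}

\subsection{Knots obtained from arcs}

Let $A$ be a diagram with one long component, labelled $w_1,\dots,w_n$. Close it by an edge labelled $(w_1\cdots w_n)^{-1}$. The result is the knot $c_1(A)$ of \cite{KFM}, which corresponds to adding a trivial 1-handle to $A$. Its last relator follows from the others, so it is odd, and its longitude is trivial. By Proposition \ref{ordinary}, it depends only on the Wirtinger presentation of $A$, up to ordinary equivalences preserving the meridian.

For instance, the arcs $x\ra{yx}y$ and $x\ra{y^{-1}x^{-1}}y$ have the relators
$$x^{-1}y^{-1}x^{-1}yxy\qquad\text{and}\qquad xyx^{-1}y^{-1}x^{-1}y.$$
These are conjugate, and they present the group of the Trefoil Knot. So the two arcs yield the same welded virtual knot.

More generally, if $A$ is classical then its Wirtinger complex is a spine of the exterior of its classical closure $c_2(A)$. Two spines of a compact 3-manifold are related by a 3-deformation, and hence by an ordinary equivalence \cite{Wr}. So $c_1(A)$ depends only on this exterior with its oriented meridian. In particular it does not change when $c_2(A)$ is replaced by its reversed mirror image.

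\subsection{Tubes}

Satoh's Tube map \cite{S} sends a welded virtual link $K$ to a ribbon torus link $T(K)\subset S^4$. By \cite{AMY} it factors through welded graphs, in which edges may branch. In that setting a finger can be traded for an edge $x\ra{1}x'$ and a branch $x\ra{w}y$, after which $x^{-1}x'$ can be inserted freely in $w$. Hence finger moves, and in particular tying $J$, do not change the tube.

By Theorem \ref{main}, the Tube map is therefore defined on the Andrews--Curtis classes of admissible presentations, and so is the Crossed Module Invariant of \cite{KFM}. The known failure of injectivity under reversal \cite{Wi,A} corresponds to the substitution $\l_i\mapsto\l_i^{-1}$.

\begin{Problem}
Describe, in terms of peripheral presentations, when two welded virtual links have isotopic tubes.
\end{Problem}

\begin{Problem}
Decide when tying $J$ in a closed component which is not odd changes the link.
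\end{Problem}

\end{document}
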